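\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Logarithmic-time quantum control in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Opening a harmonic trap in a random potential can move the ground state of a particle to a distant fluctuation of the disorder. Machine learning has produced high-fidelity policies for the minority of realizations in which this displacement is small, and has been used to discard the rest. Here we prove, for the same impurity potential and the same bounded frequency control, that typical realizations can be controlled, and we determine the necessary time within a factor of two. Let $\Omega$ be the largest allowed frequency, $\omega_f$ the final one, and $t_*=\tau\Omega^{-1}\ln(\Omega/\omega_f)$ with an explicit constant $\tau\approx4.10$. With probability tending to one as $\omega_f\to0$, any prescribed fidelity below one is reached in time $2t_*$, whereas every control fails in time $(1-\delta)t_*$ for fixed $\delta>0$. The cubic policies used in the learning approach need a time exponential in $t_*$, however they are trained. Our protocol combines parametric pumping with a coherent Bragg kick supplied by the random impurities themselves.
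\end{abstract}
\maketitle

\section{Introduction}

Shortcuts to adiabaticity connect the ground states of two traps without following the instantaneous eigenstate \cite{Chen,RMP}. For a clean harmonic trap of bounded stiffness, the expansion time can be logarithmic in the frequency ratio. This is known both when the trap may be inverted \cite{Hoffmann} and when it may not \cite{Stefanatos}. These results rest on the scaling solutions of a quadratic Hamiltonian.

Disorder removes those solutions and also changes the target. The lowest states of a random potential occupy rare favorable regions \cite{Lifshitz,Bishop}, so the ground state jumps between distant places as the trap opens. Following such rearrangements adiabatically requires tunneling over long distances \cite{Khemani}.

Control in this setting has been studied numerically. Huang, Ban, Sherman and Chen \cite{Huang} trained one neural network to select the tractable realizations and a second to predict a cubic policy for the trap frequency. For a tenfold frequency reduction in unit time, $5886$ of $4\times10^4$ realizations reached fidelity $0.9$, and gradient descent raised this number to $6801$. Coopmans et al.\ \cite{Coopmans} optimized transport through a known disordered chain with a movable trap. General controllability theorems \cite{Chambrion,Boscain} give the existence of controls, but not their duration in this problem. To our knowledge, no fast protocol has been shown to work for typical realizations.

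We construct such a protocol and prove that its duration is optimal within a factor of two as the final frequency tends to zero. No realization has to be selected in advance: the fraction that fails tends to zero. We also prove that the policy class of Ref.~\cite{Huang} is exponentially slower. The construction uses the fact that a particle oscillating with large amplitude hardly feels the impurities, while a particle stopped at a turning point feels them fully. The trap frequency can therefore switch the disorder on and off.

\section{Disordered system and control strategy}

With $\hbar=m=1$, the Hamiltonian of Ref.~\cite{Huang} is
\begin{equation}
H(t)=\frac{p^2}{2}+\frac12\omega^2(t)x^2+U(x),\qquad
U(x)=U_0\sum_{j}s_j\,u(x-jd),\qquad u(z)=e^{-z^2/\xi^2},
\end{equation}
where the $s_j=\pm1$ are independent fair signs. The constants $U_0,\xi,d>0$ are arbitrary and fixed. We let the impurities fill the line, because the region available to the particle grows as the trap opens.

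The particle starts in the ground state for a fixed frequency $0<\omega_0\le\Omega$. The target is the ground state $\psi_f$ for the frequency $\omega_f$, and the fidelity is $F=|\langle\psi_f,\psi(t_f)\rangle|^2$. A control is \emph{admissible} if it is piecewise continuous and $0\le\omega^2(t)\le\Omega^2$. It may depend on the realization.

Let $\tau\approx4.10$ be the unique positive root of
\begin{equation}\label{tau}
\frac{\tau}{2}\ln(1+\tau^2)=\tau+\pi-\arctan\tau ,
\end{equation}
and put $t_*=(\tau/\Omega)\ln(\Omega/\omega_f)$.

\begin{theorem}
Fix $\epsilon,\delta\in(0,1)$. The following statements hold with probability tending to one as $\omega_f\to0$.

(a) Some piecewise constant admissible control has $t_f\le2t_*$ and $F\ge1-\epsilon$.

(b) Every admissible control with $t_f\le(1-\delta)t_*$ has $F\le\epsilon$.

(c) Every admissible control for which $\omega(t)$ is a cubic polynomial and $\Omega t_f\le(\Omega/\omega_f)^{1/5-\delta}$ has $F\le\epsilon$.
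\end{theorem}

From now on we rescale time and length so that $\Omega=1$. States are compared in the $L^2$ norm and up to a global phase. The letters $C$ and $c$ denote positive constants that may change from line to line.

We first need to know the target. A \emph{run} is the interval between two consecutive sites with $s_j=+1$. Deep inside a long run, $U$ is close to the crystal potential $U_-(x)=-U_0\sum_ju(x-jd)$. Let $\zeta(x)$ be the positive periodic ground state of $p^2/2+U_-$, normalized to mean square one, and let $\ell_*=d\log_2(1/\omega_f)$.

\begin{lemma}\label{ground}
As $\omega_f\to0$, one can choose a run, with center $L$ and length $\ell$, such that in probability
\[
\frac{\ell}{\ell_*}\to1,\qquad \frac{\ln|L|}{\ln(1/\omega_f)}\to1,\qquad
\Big\|\psi_f-\zeta(x)\sqrt{\frac2\ell}\cos\frac{\pi(x-L)}{\ell}\,\mathbf 1_{|x-L|\le\ell/2}\Big\|\to0 .
\]
Moreover, $|L|\le2/\omega_f$ with probability tending to one.
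\end{lemma}

The proof is in Appendix~\ref{AppB}. Thus the task is to produce a packet of logarithmic width at a distance of nearly $1/\omega_f$. A quadratic Hamiltonian cannot do this, since it preserves the phase-space displacement of a packet measured in units of the packet's own spread. That displacement must come from the disorder.

\section{Control procedure}\label{procedure}

Without disorder, a control acts on $(x,p)$ by a real matrix $g$ of determinant one, and on wave functions by the corresponding metaplectic unitary $\hat g$. For the dilation $S_\lambda=\mathrm{diag}(\lambda,1/\lambda)$ we have $\hat S_\lambda\psi(x)=\lambda^{-1/2}\psi(x/\lambda)$. Appendix~\ref{AppA} shows that parametric pumping realizes $S_\lambda$ in time $\tau|\ln\lambda|+O(1)$. Lemma~\ref{fast} in Appendix~\ref{AppC} shows that the disorder changes each pumping cycle at amplitude $R$ by only $O(R^{-1/40})$.

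\emph{Proof of (a).} Fix a small $\delta_0>0$. Choose an even normalized $\chi\in C_c^\infty(-\frac12,\frac12)$ within $\delta_0$ of $\sqrt2\cos(\pi y)\mathbf 1_{|y|\le1/2}$. Choose an even normalized $\phi\in C_c^\infty(\mathbb R)$ whose Fourier transform is within $\delta_0$ of $\chi$. Define
\[
\phi_W(x)=W^{-1/2}\phi(x/W-A),\qquad \chi_{L,\ell}(x)=\ell^{-1/2}\chi\big((x-L)/\ell\big).
\]
Let $K=\pm2\pi/d$, with the sign fixed in Appendix~\ref{AppA}. The constant $A$ is taken large enough for Lemma~\ref{kick}, and such that $\phi_1$ is supported in $x\ge1$. Finally, define $W$ by
\begin{equation}\label{W}
A^2+K^2W^2=L^2/\ell^2 .
\end{equation}
By Lemma~\ref{ground}, $W\to\infty$ in probability. The protocol passes through the ideal states
\[
\psi(0)\ \xrightarrow{\,1\,}\ \phi_{W_0}\ \xrightarrow{\,2\,}\ \phi_W\ \xrightarrow{\,3\,}\ e^{iKx}\phi_W\ \xrightarrow{\,4\,}\ \chi_{L,\ell}\ \xrightarrow{\,5\,}\ \zeta\chi_{L,\ell},
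\]
where $W_0$ is large but independent of $\omega_f$. By unitarity the errors of the stages add, so each stage may be analyzed on its ideal input.

\emph{1. Preparation.} By Lemma~\ref{prep}, almost surely some admissible pulse brings the initial state within $\delta_0$ of $\phi_{W_0}$. Its duration does not depend on $\omega_f$.

\emph{2. Expansion.} We pump to realize $S_{W/W_0}$. The amplitude grows geometrically from one cycle to the next, so the errors from Lemma~\ref{fast} sum to at most $CW_0^{-1/40}$. Here $C$ is independent of $W_0$, and we fix $W_0$ so that the sum is below $\delta_0$. The duration is $\tau\ln W+O(1)$.

\emph{3. Bragg kick.} By Lemma~\ref{kick}, a control whose duration is bounded independently of $W$ multiplies $\phi_W$ by $e^{iKx}$, with error at most $\delta_0$ for large $W$. The kick is only of order one, but it equals about $W$ momentum widths of the packet.

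\emph{4. Refocusing.} We pump to realize $S_{1/W}$. After compression by a factor $\lambda$, the ideal state is $e^{iK\lambda x}\phi_{W/\lambda}$. Its amplitude is of order $\max(W/\lambda,\lambda)\ge\sqrt W$ and varies geometrically on both sides of the minimum. The errors therefore sum to $O(W^{-1/80})$.

The packet now has shape $\phi$ and phase-space center $(A,KW)$. By Eq.~\eqref{W}, holding $\omega=1$ for less than one period rotates this center to $(L/\ell,0)$, with error $O(W^{-1/40})$ by Lemma~\ref{fast}. The rotation angle tends to $\pm\pi/2$ modulo $2\pi$, so the shape tends to the Fourier transform of $\phi$. Hence the state is within $\delta_0+o(1)$ of $\chi(x-L/\ell)$.

Pumping to realize $S_\ell$ then gives $\chi_{L,\ell}$, with a further error $O((|L|/\ell)^{-1/40})$. The whole stage takes time $\tau\ln W+\tau\ln\ell+O(1)$.

\emph{5. Loading.} The packet now lies inside the run. By Lemma~\ref{load}, a control of bounded duration multiplies it by $\zeta$, with error at most $\delta_0$.

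By Lemma~\ref{ground}, the final state is within $C\delta_0+o(1)$ of $\psi_f$, where $C$ depends only on $\max\zeta$. Taking $\delta_0$ small gives $F\ge1-\epsilon$. Since $W\le|L|/(|K|\ell)$, the total time satisfies
\begin{equation}\label{total}
t_f\le\tau\,(2\ln|L|-\ln\ell)+C(\epsilon,s),
\end{equation}
where $C(\epsilon,s)$ is almost surely finite and independent of $\omega_f$. As $|L|\le2/\omega_f$ and $\ell\to\infty$, the right side is below $2t_*$ with probability tending to one. \qed

\emph{Proof of (b) and (c).} Let $g(t,t')$ be the classical propagator of the trap alone. The Heisenberg operators $Z=(x,p)^{\mathsf T}$ satisfy
\begin{equation}\label{Heis}
Z(t_f)=g(t_f,0)Z(0)-\int_0^{t_f}g(t_f,t)\begin{pmatrix}0\\U'(x(t))\end{pmatrix}dt .
\end{equation}
The force $U'$ is bounded uniformly in the realization. So are $\|x\psi(0)\|$ and $\|p\psi(0)\|$, because the initial energy without the disorder term is at most $\omega_0/2+2\|U\|_\infty$. Also, for every $r>0$,
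\begin{equation}\label{cert}
\sqrt F\le\|\mathbf 1_{|x|\le r}\psi_f\|+\|x\psi(t_f)\|/r .
\end{equation}
Take $r=\omega_f^{-1+\delta/2}$. The first term does not depend on the control, and it tends to zero in probability by Lemma~\ref{ground}.

The bound $\|g(t,t')\|\le Ce^{(t-t')/\tau}$ of Appendix~\ref{AppA} and Eq.~\eqref{Heis} give $\|x\psi(t_f)\|\le Ce^{t_f/\tau}$. In case (b) this is at most $C\omega_f^{-1+\delta}$, so the second term also vanishes.

For (c) we may assume $t_f\ge1$, by (b). Along a classical trajectory put $\mathcal E=p^2+(\omega^2+t_f^{-2})x^2$. Then
\[
\dot{\mathcal E}=2t_f^{-2}xp+x^2\frac{d\omega^2}{dt}\le\Big[\frac1{t_f}+\Big(\frac{d}{dt}\ln(\omega^2+t_f^{-2})\Big)_+\Big]\mathcal E .
\]
If $\omega^2$ increases on at most $n$ intervals, $\mathcal E$ grows by a factor of at most $e(1+t_f^2)^n$. Since $|x|\le t_f\sqrt{\mathcal E}$, we get $\|g(t,t')\|\le C_nt_f^{n+1}$, and Eq.~\eqref{Heis} gives $\|x\psi(t_f)\|\le C_nt_f^{n+2}$. The square of a cubic has $n\le3$. Thus $\|x\psi(t_f)\|\le C\omega_f^{-1+5\delta}$, and Eq.~\eqref{cert} applies again. \qed

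\section{Discussion}

The theorem settles the classification problem of Ref.~\cite{Huang} for strong expansions, outside a window of a factor two in time. At any fixed $t_f$ the fraction of feasible realizations tends to zero, whatever the control. At $t_f=2t_*$ it tends to one. A clean trap needs only the dilation by $(\omega_0/\omega_f)^{1/2}$, which takes time $t_*/2+O(1)$. Disorder of any fixed strength therefore multiplies the minimal time by a factor that is asymptotically between two and four.

At the short time studied in Ref.~\cite{Huang}, the form of the ansatz had little influence. Part (c) shows that it becomes decisive as $\omega_f\to0$, and its proof excludes logarithmic time for any policy with a bounded number of oscillations. On the other hand, the successful policy needs little information about the distant disorder. The pulse of stage 1 is independent of $\omega_f$, and the sequences of operations in stages 3 and 5 are the same for all realizations. The rest depends on the realization only through $W_0$, $L$ and $\ell$.

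The result is asymptotic. We have no estimate of $C(\epsilon,s)$, which may be very large, and we do not improve the numerical fidelities of Ref.~\cite{Huang} at $\omega_f=0.1$ and $t_f=1$. The protocol requires precise timing and a trap that is harmonic over distances of order $1/\omega_f$. The constraint bounds the trap stiffness, but not the transient energy of the particle. Stage 3 uses the regular spacing of the impurities and does not cover random positions.

\section{Conclusions}

With a bounded trap frequency as the only control, a particle in a typical random environment can be brought to the ground state of a much weaker trap in logarithmic time. Asymptotically, the minimal time lies between $t_*$ and $2t_*$, while cubic policies need a power of $1/\omega_f$. The exact prefactor, and a quantitative version at moderate $\omega_f$, remain open.

\appendix

\section{Quantum control without disorder}\label{AppA}

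Time-optimal pumping of an oscillator is a classical subject \cite{Andresen,Stefanatos}, and quadratic controls have been used to generate dilations in Ref.~\cite{Beauchard}. We derive the facts needed here for $\dot x=p$, $\dot p=-\omega^2x$. The root of Eq.~\eqref{tau} is unique because $\frac12\ln(1+\tau^2)-1-(\pi-\arctan\tau)/\tau$ increases from $-\infty$ to $\infty$.

\emph{Growth bound.} With $x=r\sin\theta$ and $p=r\cos\theta$,
\[
\dot r/r=(1-\omega^2)\sin\theta\cos\theta,\qquad\dot\theta=\cos^2\theta+\omega^2\sin^2\theta .
\]
Define $\Theta(\theta)$ by $\Theta'=\min\{1/\tau,\,(1/\tau-\sin\theta\cos\theta)/\cos^2\theta\}$. The second entry is the smaller one exactly when $0<\tan\theta<\tau$. Hence
\[
\int_0^\pi\Theta'\,d\theta=\frac{\pi-\arctan\tau}{\tau}+1-\frac12\ln(1+\tau^2)=0,
\]
so $\Theta$ is periodic and bounded. The inequality $\frac{d}{dt}(\ln r+\Theta)\le1/\tau$ holds for $\omega^2=0$ and for $\omega^2=1$. Its left side is affine in $\omega^2$, so it holds in between. This proves $\|g(t,t')\|\le Ce^{(t-t')/\tau}$.

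\emph{Short moves.} Holding $\omega=1$ gives a rotation $O_t$. Holding $\omega=0$ gives a \emph{flight} $N_t:(x,p)\mapsto(x+tp,p)$. As $\|N_t\|$ takes every value in $[1,\infty)$ for $t\ge0$, the singular value decomposition writes any $g$ as a rotation, a flight and a rotation.

We also need the momentum to stay large during flights. Given $g$ and a unit vector $v$, let $g_1$ stretch $v$ by the factor $\|g\|+1$ and contract the orthogonal direction by the same factor. Realize $g_1$ and then $gg_1^{-1}$ as above. On the trajectory from $v$, each of the two flights changes the radius by at least one. A flight of duration $t$ changes the radius by at most $t|p|$, so $|p|\ge c$ in both. By continuity the same holds for unit vectors near $\pm v$. The duration and the constants are uniform for $g$ in bounded sets. We call this control a \emph{short move} adapted to $v$.

\emph{Pumping.} Let $\Lambda=\sqrt{1+\tau^2}$. The cycle $B=O_{\pi-\arctan\tau}N_\tau$ maps $(0,1)$ to $-\Lambda(0,1)$, and by Eq.~\eqref{tau} it lasts $\tau\ln\Lambda$. Therefore $B=-YS_\Lambda Y^{-1}$ for some $Y$ of determinant one. The columns of $Y$ are eigenvectors of $B$. Both have nonzero momentum component, since a vector $(x,0)$ keeps its length during a cycle.

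For $\lambda=\lambda'\Lambda^n$ with $1\le\lambda'<\Lambda$, we apply a short move $YS_{\lambda'}$, then $n$ cycles, then a short move $(-1)^nY^{-1}$. The product is $S_\lambda$ and the time is $\tau\ln\lambda+O(1)$. To realize $S_{1/\lambda}$, replace $S_{\lambda'}$ by $S_{1/\lambda'}$ and $Y$ by $Y'=YO_{\pi/2}$, which satisfies $B=-Y'S_{1/\Lambda}Y'^{-1}$.

In every use of pumping in Sec.~\ref{procedure}, the momentum during flights is comparable to the amplitude. In the expansions, the points $(x,0)$ are mapped by $Y$ onto an eigenvector of $B$. In the compression, the point $(x,K)$ with $x>0$ has flight momentum $\pm(Y'_{21}x/\lambda+Y'_{22}K\lambda)$ after compression by $\lambda$. We fix the sign of $K$ so that these two terms have the same sign. At the two ends of each pumping sequence, the relevant points lie asymptotically in a single direction, and we adapt the short moves to it.

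\section{Ground state of the open trap}\label{AppB}

We prove Lemma~\ref{ground}. For a discrete Bernoulli model without a trap, the role of the longest run was established in Ref.~\cite{Bishop}. Here we must also treat the Bloch modulation and exclude superpositions of several runs.

\subsection{Reduction to long runs}

Fix $0<\delta<\gamma\le1/10$ and let $I=[-1/\omega_f,1/\omega_f]$. A given string of $n$ sites is all negative with probability $2^{-n}$. With probability tending to one:
\begin{itemize}
\item[(i)] every run meeting $I$ has length at most $(1+\delta)\ell_*$;
\item[(ii)] some run meeting $|x|\le\omega_f^{-1+\delta/2}$ has length at least $(1-\delta)\ell_*$;
\item[(iii)] no run meeting $|x|\le\omega_f^{-1+2\gamma}$ has length at least $(1-\gamma)\ell_*$;
\item[(iv)] no two runs that meet $I$ and have length at least $0.9\ell_*$ lie within $2\omega_f^{-3/4}$ of each other.
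\end{itemize}
Union bounds give failure probabilities $O(\omega_f^\delta)$, $O(\omega_f^\gamma)$ and $O(\omega_f^{1.8-1.75})$ for (i), (iii) and (iv). For (ii), split the region into disjoint strings of the required length. These are independent, and the expected number of all-negative ones is of order $\omega_f^{-\delta/2}/\ell_*\to\infty$.

Write $U=U_-+V$. Then $V\ge0$, $V\ge c$ within $d/2$ of a positive site, and $V$ has a Gaussian decay away from the positive sites. Let $1/\kappa$ be the mean of $\zeta^{-2}$ and put $\sigma(x)=\kappa\int_0^x\zeta^{-2}$. The map $\sigma$ is bi-Lipschitz and fixes every lattice site. For $\psi=\zeta(x)G(\sigma(x))$, the energy measured from the ground energy of the crystal is
\begin{equation}\label{form}
q=\frac\kappa2\int G'^2d\sigma+\int\Big(V+\frac12\omega_f^2x^2\Big)\psi^2dx,\qquad\text{and}\qquad \|\psi\|^2=\int\rho\,G^2d\sigma .
\end{equation}
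Here $\rho=\zeta^4/\kappa$ is positive and periodic in $\sigma$, with mean one. Integration by parts gives $|\int(\rho-1)G^2|\le C\|G\|\|G'\|$ on any interval with lattice endpoints.

Take for $G$ the lowest sine mode of the run in (ii). The $V$ term is $O(\ell_*^{-3})$ and the trap term is $O(\omega_f^\delta)$. So the ground state satisfies
\begin{equation}\label{qupper}
q\le(1+o(1))\frac{\kappa\pi^2}{2(1-\delta)^2\ell_*^2}.
\end{equation}
Now let $G$ represent $\psi_f$, and let $J$ be the union of the runs meeting $I$. By Eq.~\eqref{form}, the weight of $\psi_f$ outside $J$ is at most $2q$, and $\int_JG^2=1+o(1)$. The Sobolev inequality near each positive site gives $\sum_{s_j=+1}G(jd)^2\le Cq$.

On each run in $J$, subtract from $G$ the linear interpolation of its end values, and call the result $G_0$. Then $\int_JG_0'^2\le\int_JG'^2$. By (i), also $\int_J(G-G_0)^2\le C\ell_*q\to0$.

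Expand $G_0$ in the Dirichlet modes of the runs. By (i), all their eigenvalues are at least $\pi^2/[(1+\delta)\ell_*]^2$. Except for the lowest modes of runs longer than $(1-\gamma)\ell_*$, they are at least $\pi^2/[(1-\gamma)\ell_*]^2$. Comparison with Eq.~\eqref{qupper} shows that these other modes have total weight $O(\delta/\gamma)+o(1)$. Since $\delta$ is arbitrary, $G$ approaches the span of the lowest modes of runs in $J$ longer than $(1-\gamma)\ell_*$.

\subsection{Selection of one run}

We use a discrete form of the statistical tilt symmetry \cite{Schulz}. Let $E(a)$ be the ground energy when the trap is centered at $a$. The bounded random variables $E(0)$ and $E(\pm d)$ have the same distribution.

Write $\langle\cdot\rangle$ for averages in $\psi_f$, and let $P_r$ be the weight of $\psi_f$ in $|x-\langle x\rangle|\ge r$. Let $h(x)$ be $(x-\langle x\rangle)/r$ clipped to $[-1,1]$, and put $\vartheta=(h-\langle h\rangle)/4$. Then
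\[
\langle\vartheta\rangle=0,\qquad|\vartheta|\le\tfrac12,\qquad|\vartheta'|\le\frac1{4r},\qquad\langle x\vartheta\rangle\ge\frac{rP_r}{4}.
\]
In the centered trap, the normalized states $\sqrt{1\pm\vartheta}\,\psi_f$ have excess energy $\frac18\langle\vartheta'^2/(1\pm\vartheta)\rangle\le1/(64r^2)$. Using them as trial states for the traps centered at $\pm d$ gives
\[
E(d)+E(-d)-2E(0)\le\frac1{32r^2}+\omega_f^2d^2-\frac12\omega_f^2d\,rP_r .
\]
The left side has zero disorder average. Hence
\[
\mathbb E P_r\le\frac{2d}{r}+\frac1{16\,d\,\omega_f^2r^3},
\]
which tends to zero for $r=\omega_f^{-3/4}$. By (iv), an interval of length $2r$ meets at most one of the long runs in $J$. So $G$ approaches the lowest mode of a single run, namely the run carrying the most weight.

Replacing $\sigma(x)$ by $x$ changes this mode by $O(1/\ell)$ in norm. The claims about $\ell$ and $L$ follow from (i) and (iii), since $\delta$ and $\gamma$ are arbitrarily small. \qed

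\section{Quantum control with disorder}\label{AppC}

\subsection{Fast motion}

Let $\Phi(x)=\int_0^xU$. Up to a bounded term, $\Phi$ is a multiple of the random walk with steps $s_j$. Therefore, almost surely, $|\Phi(x)|\le C_0(1+|x|)^{3/5}$ for some finite $C_0$.

\begin{lemma}\label{fast}
Consider a control with $\omega\in\{0,1\}$, duration $T\le b$ and at most $b$ switchings. Let $\mathcal U(t,t')$ be the propagator of $H(t)$. Let $g(t)$ be a matrix solution of the classical equation with $\det g=1$ and $\|g(t)\|\le b$; it need not start at the identity. Let $\psi=e^{ikx}\psi_1$ with $\|\psi_1\|+\|p\psi_1\|\le b$. Suppose that for every $x$ in the support of $\psi$ we have $R/b\le|(x,k)|\le bR$, and that the trajectory $g(t)(x,k)^{\mathsf T}$ has $|p|\ge R/b$ during flights. Then
\[
\|\mathcal U(T,0)\hat g(0)\psi-\hat g(T)\psi\|\le CR^{-1/40},
\]
where $C$ depends only on $b$, $C_0$, $U_0$, $\xi$ and $d$.
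\end{lemma}

In a pumping cycle we take $g(0)=\pm Y$ or $\pm Y'$, and $\psi$ is the current dilate of the input. The hypothesis on flights was checked in Appendix~\ref{AppA}.

\begin{proof}
We may take $R$ large and, by approximation, $\psi$ smooth. Put $\psi^0(t)=\hat g(t)\psi$ and $H_0=H-U$. By Duhamel's formula we must bound $\int_0^T\mathcal U(T,t)U\psi^0(t)\,dt$.

Let $0\le\eta\le1$ be smooth, equal to one on $[-1,1]$ and supported in $[-2,2]$. Set $P=R^{9/10}$ and
\[
\Phi_R(x)=\Phi(x)\,\eta(x/R^{21/20}),\qquad h(p)=\frac{1-\eta(p/P)}{p},\qquad\mathcal G=\Phi_R(x)h(p).
\]
The functions $\Phi_R'$ and $\Phi_R''$ are bounded uniformly in $R$. Since $\|x\psi^0\|\le CR$, we have $\|(U-\Phi_R')\psi^0\|\le CR^{-1/20}$. A direct computation gives
\[
i[H_0,\mathcal G]=\Phi_R'\,[1-\eta(p/P)]-\frac i2\Phi_R''h-\omega^2\Phi_R\Big(xh'-\frac i2h''\Big).
\]
Here $|h^{(n)}|\le CP^{-n-1}$, $|\Phi_R|\le CR^{0.63}$ and $|x\Phi_R|\le CR^{1.68}$. So $\mathcal G$ and the last two terms have operator norm $O(R^{-1/20})$. Moreover,
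\[
\frac d{dt}\big[\mathcal U(T,t)\mathcal G\psi^0\big]=\mathcal U(T,t)\big(i[H_0,\mathcal G]+iU\mathcal G\big)\psi^0 .
\]
Integrating, we find that the Duhamel integral is at most $CR^{-1/20}+C\int_0^T\|\eta(p/P)\psi^0(t)\|\,dt$.

To bound the last term, let $w_t(x)=g_{21}(t)x+g_{22}(t)k$ be the classical momentum, and put $\Pi=w_t+g_{22}p$. Then $\|\eta(p/P)\psi^0\|=\|\eta(\Pi/P)\psi_1\|$. With $P'=R^{19/20}$, decompose
\[
\psi_1=\eta(w_t/P')\psi_1+(\Pi-g_{22}p)\tilde\psi,\qquad\tilde\psi=\frac{1-\eta(w_t/P')}{w_t}\,\psi_1 .
\]
We have $\|\tilde\psi\|+\|p\tilde\psi\|\le C/P'$ and $\|\eta(\Pi/P)\Pi\|\le2P$. The second part therefore contributes $O(P/P')=O(R^{-1/20})$.

For each $x$ in the support, $|w_t(x)|\le2P'$ can occur only during a rotation of radius at least $R/b^2$. It thus occurs for a total time $O(R^{-1/20})$. By Fubini's theorem and the Cauchy--Schwarz inequality, $\int_0^T\|\eta(w_t/P')\psi_1\|\,dt\le CR^{-1/40}$.
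\end{proof}

\subsection{Preparation}

\begin{lemma}\label{prep}
Almost surely, piecewise constant admissible controls steer any unit vector arbitrarily close to any other.
\end{lemma}

\begin{proof}
We use the following case of Theorem 2.6 of Ref.~\cite{Boscain}. Let $H_1$ have an eigenbasis $|n\rangle$ with simple eigenvalues $E_n$. Suppose that the eigenvectors lie in the domain of $H_2$ and span a core for $H_1+vH_2$ for all $v\in[0,v_0]$. Suppose also that $\langle n|H_2|n+1\rangle\ne0$ for all $n$, and that each gap $E_{n+1}-E_n$ differs from the gap of every other pair of levels. Then piecewise constant $v\in[0,v_0]$ gives approximate controllability.

We take $H_1=p^2/2+\omega^2x^2/2+U$ and $H_2=x^2/2$, and find a suitable $\omega\in(0,1)$ by an analyticity argument as in Ref.~\cite{Chambrion}. For $\omega>0$ these operators have a common domain and equivalent graph norms, which gives the domain conditions. Their spectrum is simple. Their eigenvalues and eigenvectors are analytic in $\omega$ \cite{Kato}.

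Put $\alpha=\omega^{-1/2}$ and $x=\alpha y$. Then $\alpha^2H_1$ is the unit oscillator plus the bounded perturbation $\alpha^2U(\alpha y)$. Expanding $U$ at the origin, perturbation theory gives, for fixed $n$ as $\alpha\to0$,
\begin{align*}
\alpha^2(E_{n+1}-E_n)&=1+\frac{\alpha^4}2U''(0)+\frac{\alpha^6}{8}(n+1)U^{(4)}(0)+O(\alpha^7),\\
\langle n|y^2|n+1\rangle&=-\alpha^3\sqrt{2(n+1)}\,U'(0)+O(\alpha^4).
\end{align*}
The linear term of $U$ shifts the oscillator by $-\alpha^3U'(0)$, which gives the second line and does not affect the gaps at this order. The first line uses $\langle y^4\rangle_n=\frac34(2n^2+2n+1)$. Gaps between nonadjacent levels differ from it already at leading order.

Each of $U'(0)$ and $U^{(4)}(0)$ is a series $\sum_jc_js_j$ with infinitely many nonzero $c_j$. Such a series has no atoms, so both are almost surely nonzero. Each of the countably many required conditions is then the nonvanishing of an analytic function that is not identically zero. All of them hold for all but countably many $\omega$. Choose such an $\omega<1$ and $v_0=1-\omega^2$.
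\end{proof}

\subsection{A Bragg mirror from random signs}

Let $\mathcal H$ be the space of random functions $f(x,s)$ that are stationary under lattice shifts: shifting $x$ by $d$ has the same effect as shifting the signs by one site. Its norm is $\|f\|_{\mathcal H}^2=d^{-1}\mathbb E\int_0^d|f|^2dx$. The momentum $p$ is self-adjoint on $\mathcal H$, and $U$ is a bounded operator. A \emph{word} is a finite product of phases and of the letters
\[
\mathsf P_t=e^{-it(p^2/2+U)}\ \ (t\ge0),\qquad\mathsf N_t=e^{-itp^2/2}\ \ (t\in\mathbb R),\qquad\mathsf T_a=e^{-iap}\ \ (a\in\mathbb R).
\]

\begin{lemma}\label{word}
For $K=\pm2\pi/d$, words take the constant function $1$ arbitrarily close to $e^{iKx}$ in $\mathcal H$.
\end{lemma}

The mean of $U$ vanishes, so the lattice appears only at second order, together with incoherent scattering. We make the coherent part dominate by driving a virtual transition just below the bottom of the free spectrum. This uses the enhancement of level shifts at a band edge, familiar from Ref.~\cite{John}.

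\begin{proof}
Let $\mathcal S$ be the closure of the words in the weak operator topology. Multiplication is weakly continuous in each factor separately, so $\mathcal S$ is a semigroup of contractions.

Let $Q$ be the disorder average, which is the orthogonal projection onto nonrandom periodic functions. The shift of independent signs is mixing, so $\mathsf T_{nd}\to Q$ weakly as $n\to\infty$. Thus $Q\in\mathcal S$. By Trotter's formula, $(\mathsf N_{-t/n}\mathsf P_{t/n})^n\to e^{-itU}$ strongly, so $e^{-itU}\in\mathcal S$ for $t\ge0$.

Put $H_K=(p-K/2)^2/2$ and $U(t)=e^{itH_K}Ue^{-itH_K}$. The operators $e^{\pm itH_K}$ are words. Hence for every continuous $c(t)\ge0$ and every $\gamma>0$, $\mathcal S$ contains the time-ordered exponential $\mathcal V_\gamma$ of $-i\gamma\int_0^Tc(t)U(t)\,dt$. Since $Q$ commutes with $H_K$ and $QUQ=0$, the Dyson series gives, in operator norm,
\[
Q\mathcal V_\gamma Q=Q-\gamma^2\Sigma+O(\gamma^3),\qquad\Sigma=\int_{0<t'<t<T}c(t)c(t')\,QU(t)U(t')Q\,dt'dt .
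\]
Taking the $n$th power with $\gamma^2=z/n$ and letting $n\to\infty$ shows that
\begin{equation}\label{semigroup}
e^{-z\Sigma}Q\in\mathcal S\qquad\text{for all }z\ge0 .
\end{equation}

The range of $Q$ has the basis $e_n=e^{inKx}$. These are eigenvectors of $H_K$ with energies $E_n=(2n-1)^2E$, where $E=K^2/8$. Thus
\[
\langle e_m,\Sigma e_n\rangle=\int_{0<t'<t<T}c(t)c(t')\,e^{iE_mt-iE_nt'}\,\Gamma_{mn}(t-t')\,dt'dt,\qquad\Gamma_{mn}(t)=\langle Ue_m,e^{-itH_K}Ue_n\rangle_{\mathcal H}.
\]
The map $v\mapsto\sum_js_jv(x-jd)$ commutes with translations and is $d^{-1/2}$ times an isometry from $L^2(\mathbb R)$ to $\mathcal H$. So $\Gamma_{mn}$ is $U_0^2/d$ times the corresponding matrix element between $ue_m$ and $ue_n$ in $L^2(\mathbb R)$. This is a Gaussian integral. With $\bar k=(m+n-1)K/2$,
\[
\Gamma_{mn}(t)=\frac{U_0^2\xi^2}{2d}\,e^{-\xi^2K^2(m-n)^2/8}\sqrt{\frac{2\pi}{\xi^2+it}}\;\exp\Big[-\frac{it\,\xi^2\bar k^2}{2(\xi^2+it)}\Big].
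\]
It follows that $|\Gamma_{mn}(t)|\le Ct^{-1/2}e^{-c(m-n)^2}$, and that $\sqrt t\,\Gamma_{mn}(t)$ converges as $t\to\infty$. For all $m,n\in\{0,1\}$ the limit is the same number $\beta e^{-i\pi/4}$, with $\beta>0$.

Now choose $c(t)=1+\cos[(E+\nu/T)t]$ with $\nu>0$ fixed. Rescale $t$ and $t'$ by $T$, and let $T\to\infty$. By dominated convergence and the Riemann--Lebesgue lemma, only the terms without rapid oscillation survive. The frequencies of $c$ are $0$ and $\pm(E+\nu/T)$, while $E_0=E_1=E$ and all other $E_m\ge9E$. So exactly one term survives when $m,n\in\{0,1\}$, and none otherwise. The Gaussian decay in $m$ gives convergence in norm:
\[
T^{-3/2}\Sigma e_n\to\frac\beta4e^{-i\pi/4}\int_0^1(1-y)y^{-1/2}e^{-i\nu y}dy\;(e_0+e_1),\qquad n=0,1 .
\]
As $\nu\to\infty$, the integral is asymptotic to $\sqrt{\pi/\nu}\,e^{-i\pi/4}$. Hence there are positive multiples $\Sigma_j$ of operators $\Sigma$ such that $\Sigma_jf\to-i(1+\sigma_x)f$ for $f\in\mathrm{span}\{e_0,e_1\}$, where $\sigma_x$ exchanges $e_0$ and $e_1$.

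This span is invariant under the limiting operator, and the $e^{-z\Sigma_j}Q$ are contractions. Duhamel's formula therefore gives
\[
e^{-\pi\Sigma_j/2}e_0\to e^{i\pi(1+\sigma_x)/2}e_0=-e_1 .
\]
By Eq.~\eqref{semigroup}, there are words $\mathsf W$ with $|\langle e_1,\mathsf We_0\rangle|$ arbitrarily close to one. Words are unitary, so after a choice of phase $\mathsf We_0$ is close to $e_1$ in norm.
\end{proof}

\subsection{Execution of words by the trap}

The next lemma supplies the kick of stage 3. Placing a kick between a squeezing and its inverse, as stages 2--4 do, is the principle of the amplification scheme of Ref.~\cite{Burd}.

\begin{lemma}\label{kick}
Fix $\phi$, $K$ and $\delta_0$. For every sufficiently large $A$, almost surely, for all large $W$ an admissible control takes $\phi_W$ to within $\delta_0$ of $e^{iKx}\phi_W$. Its duration is bounded independently of $W$.
\end{lemma}

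\begin{proof}
Fix a word $\mathsf W$ with $\|\mathsf W1-e^{iKx}\|_{\mathcal H}\le\delta_0/2$. Every letter preserves the domain of $p^2$, so the finitely many intermediate functions lie in that domain.

By Birkhoff's theorem, for every stationary $M$ of finite mean $\bar M=d^{-1}\mathbb E\int_0^dM$ and every continuous compactly supported $w$, almost surely
\begin{equation}\label{erg}
W^{-1}\int w(x/W)M(x)\,dx\to\bar M\int w\qquad(W\to\infty).
\end{equation}
In particular $\|\phi_Wf\|\to\|f\|_{\mathcal H}$ and $\|p(\phi_Wf)\|\to\|pf\|_{\mathcal H}$. We show that each letter $\mathsf L$ has a control taking $\phi_Wf$ close to $\phi_W\,\mathsf Lf$.

For $\mathsf P_t$ we switch the trap off for time $t$. By Fubini's theorem, $f_{t'}=\mathsf P_{t'}f$ solves the Schr\"odinger equation on the line, locally in $L^2$, for almost every realization. The product $\phi_Wf_{t'}$ solves it up to the residual $\phi_W'\partial_xf_{t'}+\frac12\phi_W''f_{t'}$. Apply Eq.~\eqref{erg} to $M=\int_0^t(|f_{t'}|^2+|\partial_xf_{t'}|^2)\,dt'$. The time integral of the norm of the residual is then $O(1/W)$, and Duhamel's formula gives the claim.

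For $\mathsf N_t$, of either sign of $t$, we use a short move realizing $N_t$, adapted to $(1,0)$. The state $\phi_Wf$ is supported at distances of order $W$ and has bounded momentum. By Lemma~\ref{fast} with $k=0$, the move acts on it as $e^{-itp^2/2}$ up to $O(W^{-1/40})$. The preceding argument with $U=0$ finishes this case.

For $\mathsf T_a$ we use a short move realizing the dilation by $e^{a/X}$, where $X=AW$ is the center of the packet. Lemma~\ref{fast} again applies. This dilation is generated by $(a/X)(xp-i/2)$, which differs from $ap$ by $a[(x-X)p-i/2]/X$. On the packet $|x-X|\le CW$, so the dilation agrees with the translation up to $C|a|\,\|pf\|_{\mathcal H}/A+o(1)$. Finally, $\|(\mathsf T_a\phi_W-\phi_W)\mathsf T_af\|\to0$ by Eq.~\eqref{erg}.

Summing over the letters, the final state is within $C/A+o(1)$ of $\phi_W\mathsf W1$, where $C$ depends only on $\mathsf W$ and $\phi$. By Eq.~\eqref{erg}, $\phi_W\mathsf W1$ is within $\delta_0/2+o(1)$ of $e^{iKx}\phi_W$. It suffices to take $A$ with $C/A<\delta_0/2$.
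\end{proof}

\begin{lemma}\label{load}
Fix $\chi$ and $\delta_0$. Almost surely, for every run with $\ell$ and $|L|/\ell$ large enough, an admissible control takes $\chi_{L,\ell}$ to within $\delta_0$ of $\zeta\chi_{L,\ell}$. Its duration is bounded independently of the run.
\end{lemma}

\begin{proof}
This is adiabatic loading of a lattice \cite{Denschlag}. On $d$-periodic functions, $p^2/2+vU_-$ has a simple isolated ground state for each $v\in[0,1]$. It equals $1$ at $v=0$ and $\zeta$ at $v=1$. By the adiabatic theorem \cite{KatoAd}, a slow ramp of $v$ takes $1$ arbitrarily close to $\zeta$. By Trotter's formula, so does a finite product of the letters $\mathsf N_t$ and $\mathsf P_t$, with $U_-$ in place of $U$.

Execute this word as in the proof of Lemma~\ref{kick}, with envelope $\chi_{L,\ell}$ and $R=|L|$. Periodicity replaces Eq.~\eqref{erg}, and no translations are needed. The only additional residual comes from $U-U_-$. It tends to zero uniformly on the support of $\chi_{L,\ell}$, which stays at distance at least $c\ell$ from the ends of the run.
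\end{proof}

\end{document}
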